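\documentclass[11pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\CDF}{CDF}
\DeclareMathOperator{\GUC}{GUC}
\DeclareMathOperator{\AC}{C}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\E}{{\mathbb E}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\norm}[2]{\|#2\|_{#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Low Correlation Sequences from Random Delays]{Nearly Complementary Sets of Low Correlation Sequences from Random Delays}
\author{Claude}
\date{Autonomous unpublished manuscript}

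\begin{document}

\begin{abstract}
A codebook of $N$ sequences is judged by its greatest undesirable aperiodic correlation and by its demerit factor.
The demerit factor is at least $1$, with equality for complementary sets.
Castello, Katz, King, and Olavarrieta constructed binary codebooks of length $\ell$ whose undesirable correlations are $O(\sqrt{\ell}\log\ell)$ and whose demerit factor tends to $1+1/(6N)$.
For every $N$ divisible by $4$ and infinitely many $\ell$, we show that there are binary codebooks with peak correlation of the same order and with demerit factor $1+O(\ell^{-1/40}/N)$.
Our constants are absolute, and $N$ may grow like a power of $\ell$.
If a fraction $\ell^{-1/40}$ of the terms may be zero, then the demerit factor can be made exactly $1$.
We also give binary codebooks with demerit factor exactly $1$ and undesirable correlations at most $\ell^{1/2+\epsilon}$, where $N$ depends only on $\epsilon$.
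\end{abstract}

\maketitle

\section{Introduction}

\subsection{Sequences and codebooks}

By a {\it sequence} we mean a finitely supported function $f\colon\Z\to\R$, which we identify with the Laurent polynomial $f(z)=\sum_j f_jz^j$.
It is {\it ternary} if its terms lie in $\{0,\pm1\}$, and then its {\it weight} is the number of nonzero terms.
It is {\it binary of length $\ell$} if $f_j=\pm1$ for $0\le j<\ell$ and $f_j=0$ otherwise.

A {\it codebook} is a finite list of nonzero sequences.
At intermediate stages a list may contain repetitions, so for members $f$ and $g$ of a codebook, ``$f=g$'' means that they occupy the same place in the list.
The codebooks in our theorems have no repetitions.

We write $A\ll B$ or $A=O(B)$ if $|A|$ is at most an absolute constant times $B$, and $A\asymp B$ if $A\ll B\ll A$.

\subsection{Correlation}

The {\it correlation of $f$ with $g$ at shift $s$} is
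\[
\AC_{f,g}(s)=\sum_{j\in\Z}f_{j+s}g_j,
\]
which is the coefficient of $z^s$ in $f(z)g(z^{-1})$.
We use the two measures of a codebook $F$ studied in \cite{CKKO}.
The {\it greatest undesirable correlation} $\GUC(F)$ is the maximum of $|\AC_{f,g}(s)|$ over $f,g\in F$ and $s\in\Z$, omitting the cases with $f=g$ and $s=0$.
If $F$ has $N$ members and $\AC_{f,f}(0)=q$ for each of them, its {\it demerit factor} is
\[
\CDF(F)=\frac{1}{N^2q^2}\sum_{f,g\in F}\sum_{s\in\Z}\AC_{f,g}(s)^2.
\]
By Parseval's identity, the double sum is the mean of $(\sum_f|f(z)|^2)^2$ on the unit circle.
This gives the formula of Katz and Scharf (see \cite[\S1.2]{CKKO}),
\begin{equation}\label{eq:cdf}
\CDF(F)=1+\frac{1}{N^2q^2}\sum_{s\ne0}\Big(\sum_{f\in F}\AC_{f,f}(s)\Big)^2.
\end{equation}
Thus $\CDF(F)\ge1$, and $F$ is called {\it complementary} when equality holds.
The {\it adjusted demerit factor} $N(\CDF(F)-1)$ is close to $1$ for long random binary sequences.

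For a binary codebook of length $\ell$, the inequality $\CDF(F)\ge1$ forces $\GUC(F)^2\ge(1-1/N)\ell/2$.
A family of codebooks with $q\to\infty$ has {\it well regulated growth of $\GUC$} if $\GUC(F)\le q^{1/2+o(1)}$.
We ask how near to $1$ the demerit factor of such a family can be.

Castello, Katz, King, and Olavarrieta \cite{CKKO} used cyclotomy to construct, whenever a Hadamard matrix of order $N+1$ exists, binary codebooks with $\GUC(F)\le c_N\sqrt\ell\log\ell$ and adjusted demerit factor tending to $1/6$.
More is known about each measure separately.
For a single binary sequence, Kasugai \cite{Kasugai} has shown that the undesirable correlations can be $O(\sqrt\ell)$.
For a single sequence the adjusted demerit factor is the reciprocal of the merit factor.
Jedwab, Katz, and Schmidt \cite{JKS} lowered its limit to $0.157\ldots$, and a recent preprint \cite{OpenAI} shows that it can tend to $0$, although the announced statement includes neither a rate nor a square root bound on peak correlation.
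At the other extreme, the recursion of Golay \cite{Golay} gives demerit factor exactly $1$, but it produces large peaks: for the Rudin--Shapiro pairs, $\GUC$ has order $\ell^{0.730\ldots}$ (see \cite{KL} and the references there).

\subsection{Quartets and their extensions}\label{sec:ext}

A {\it quartet of weight $q$} is a complementary codebook $(f_{00},f_{01},f_{10},f_{11})$ of ternary sequences of weight $q$.
Complementarity says that $\sum_{a,b}|f_{ab}(z)|^2=4q$ on the unit circle.
The simplest example is $(1,1,1,1)$.

Let $n\ge8$.
List the integers from $1$ to $n$ by their residues modulo $4$, as
\[
1,5,9,\ldots,\quad 2,6,10,\ldots,\quad 3,7,11,\ldots,\quad 4,8,12,\ldots,
\]
and let $\pi(t)\in\{0,\ldots,n-1\}$ be the number of entries preceding $t$.
For $x\in\{0,1\}^{n+2}$, put
\begin{gather*}
\val(x)=\sum_{t=1}^n x_t2^{\pi(t)},\qquad \sgn(x)=\prod_{t=1}^n(-1)^{x_tx_{t+2}},\\
\varphi(x)=(x_1,\,x_1x_2,\,x_2,\,x_2x_3,\,\ldots,\,x_n,\,x_nx_{n+1})\in\{0,1\}^{2n}.
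\end{gather*}
Let $P$ be a positive integer and $h$ a vector of $2n$ nonnegative integers.
The {\it extension} of a quartet with {\it depth} $n$, {\it spacing} $P$, and {\it delays} $h$ consists of the four sequences
\begin{equation}\label{eq:ext}
f'_{ab}(z)=\sum_{\substack{x\in\{0,1\}^{n+2}\\ (x_{n+1},x_{n+2})=(a,b)}}\sgn(x)\,z^{P\val(x)+h\cdot\varphi(x)}f_{x_1x_2}(z).
\end{equation}
When $P$ is large enough, this is again a quartet (Lemma \ref{lem:ext}).
Recursions of this kind, including the freedom to choose delays and to permute digits, are classical \cite{Golay,TL,DJ,Budisin}.
Our contribution is the particular choice of $\pi$ and $\varphi$ and the analysis of peak correlation when $h$ is random.

\subsection{Results}

For a positive integer $m$, set
\[
\ell_m=2^m+\lceil2^{39m/40}\rceil.
\]
Our main result replaces the constant $1/6$ of \cite{CKKO} by a negative power of the length, with no loss in the order of the peak correlation.

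\begin{theorem}\label{thm:binary}
Let $m$ be sufficiently large, let $\ell=\ell_m$, and let $N\le2^{m/200}$ be a positive multiple of $4$.
There is a codebook $F$ of $N$ binary sequences of length $\ell$ with
\[
\GUC(F)\ll\sqrt\ell\log\ell\qquad\text{and}\qquad \CDF(F)\le1+\frac{36}{N\ell^{1/40}}.
\]
\end{theorem}

It is deduced from the following result, in which the demerit factor attains its minimum.

\begin{theorem}\label{thm:ternary}
Let $m$, $\ell$, and $N$ be as in Theorem \ref{thm:binary}.
There is a codebook $F$ of $N$ ternary sequences of weight $2^m$, supported on $[0,\ell)$, with
\[
\GUC(F)\ll\sqrt\ell\log\ell\qquad\text{and}\qquad\CDF(F)=1.
\]
\end{theorem}

Here is the idea of the proof.
A correlation value of an extension is a weighted sum of correlation values of the original quartet, sampled at points that depend on $h$.
The choice of $\pi$ and $\varphi$ makes the sum of the squared weights $O(2^n)$ at {\it every} shift, while no single weight exceeds $2\cdot2^{n/4}$.
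When $h$ is random, the samples are far from independent, but we show that the moments of such a sum, up to an order proportional to $n$, obey a bound of the kind one has for independent samples.
The delays leave gaps between the blocks in \eqref{eq:ext}, and we keep these gaps small by making a short extension before each long one.

Ideally one would like binary codebooks of a fixed size with $\CDF(F)=1$ and well regulated growth of $\GUC$.
We do not know whether these exist.
Theorem \ref{thm:binary} relaxes the demerit factor by a power of the length, and Theorem \ref{thm:ternary} relaxes the alphabet at a correspondingly small fraction of the terms.
Our last result, which is simpler, relaxes only the exponent $1/2$.

\begin{theorem}\label{thm:exact}
Let $K$ and $m$ be positive integers, $N=2^K$, and $\ell=N^m$.
There is a codebook $F$ of $N$ binary sequences of length $\ell$ with $\CDF(F)=1$ and
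\[
\GUC(F)\le3\,\ell^{1/2+\epsilon_K},\qquad\text{where }\ \epsilon_K=\frac{\log_2(12\sqrt K)}{K}.
\]
\end{theorem}

In particular, complementary binary codebooks can have well regulated growth of $\GUC$ as soon as their size tends to infinity, however slowly.
Unlike the construction in \cite{CKKO}, all three of ours involve random choices.

\subsection{Organization of this paper}

Section \ref{sec:prelim} contains facts about ternary vectors and the subspaces they span.
Section \ref{sec:moment} uses them to bound the moments of sums with random delays.
Theorem \ref{thm:ternary} is proved in Section \ref{sec:guc}, and Theorems \ref{thm:binary} and \ref{thm:exact} in Section \ref{sec:binary}.

\section{Preliminaries}\label{sec:prelim}

After fixing notation, we show that sets of ternary vectors have small additive energy, and deduce that a random span contains few of their members.

\subsection{Norms and Fourier transforms}

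For a finitely supported function $X$ on $\Z^D$, we write $\norm pX$ for its $l^p$ norm, $\ft X(\theta)=\sum_jX(j)e^{-2\pi i j\cdot\theta}$ for its Fourier transform on $(\R/\Z)^D$, and $\norm\infty{\ft X}$ for the maximum of $|\ft X|$.
Convolution is denoted by $*$.
Parseval's identity and the Cauchy--Schwarz inequality give
\begin{equation}\label{eq:cs}
\norm2{X*Y}^2\le\norm2{X*X}\norm2{Y*Y}.
\end{equation}
By clearing denominators, \eqref{eq:cs} also holds on $\Q^D$.

\subsection{Additive energy of ternary vectors}

Bounds of the following type, with an exponent below $3$, are known \cite{KT,DGIM,Shao}.
We include the usual induction in order to have an explicit exponent.

\begin{lemma}\label{lem:energy}
If $U\subseteq\{0,\pm1\}^D$, then $\norm2{1_U*1_U}^2\le|U|^{59/20}$.
\end{lemma}
\begin{proof}
Put $\eta=1/20$ and $p=3-\eta$.
The left side counts the solutions of $u_1+u_2=u_3+u_4$ in $U$.
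We use induction on $D$; the claim is trivial if $D=0$ or $U$ is empty.
Split $U$ into three slices according to whether the last coordinate is $-1$, $0$, or $1$, and let their sizes be $a|U|$, $b|U|$, and $c|U|$.
By H\"older's inequality for Fourier transforms, the number of solutions with each $u_i$ in a prescribed slice is at most the geometric mean of the numbers of solutions within the four slices.
So by induction the total is at most $\Theta|U|^p$, where
\[
\Theta=a^p+b^p+c^p+4\big((ab)^{p/2}+(bc)^{p/2}+(ca)^{p/2}\big)+4(ab^2c)^{p/4}.
\]
Let $s=ab+bc+ca\le1/3$ and $t=abc$.
Since $a^p\le\eta a^2+(1-\eta)a^3$, the first three terms sum to at most $1-ps+3(1-\eta)t$.
Since
\[
(ab)^{p/2}\le ab\Big(\frac{1-c}2\Big)^{1-\eta}\le2^{\eta-1}ab\,\big(1-(1-\eta)c\big),
\]
the next group is at most $2^{1+\eta}(s-3(1-\eta)t)$.
Since $ab^2c\le s^2/4$, the last term is at most $2\cdot6^{-(1-\eta)/2}s$.
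The total coefficient of $t$ is negative, so
\[
\Theta\le1+(-2.95+2.08+0.86)s\le1.\qedhere
\]
\end{proof}

\subsection{Ternary vectors in a random span}

A subspace of $\Q^D$ of dimension $r$ projects bijectively onto some $r$ coordinates, so it contains at most $3^r$ vectors of $\{0,\pm1\}^D$ (compare \cite{Odlyzko}).
For a random span, much more is true.

Let $U\subseteq\{0,\pm1\}^D$, and let $\mu$ be a nonnegative function on $U$ with total mass at most $1$.
Put $\Delta=|U|\,\norm2{\mu*\mu}^2$.
For a positive integer $k\le D/2$, we call $\mu$ {\it $k$-diffuse} if
\begin{equation}\label{eq:diffuse}
k^2\,3^{6k}\binom Dk\sqrt\Delta\le\frac12.
\end{equation}
The use of disjoint bases in the next proof is modeled on the method of Hal\'asz \cite{Halasz}.

\begin{lemma}\label{lem:span}
Let $\mu$ be $k$-diffuse on $U$, let $V_0\subseteq\Q^D$ be a subspace of dimension $a$, and let $0\le r\le k-a$.
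Then
\[
\sum_{u_1,\ldots,u_r}\mu(u_1)\cdots\mu(u_r)\,|U\cap V|^r\le2\,(3^{a+1}k)^r,
\]
where the sum is over tuples in $U^r$ that are linearly independent modulo $V_0$, and $V=V_0+\Span(u_1,\ldots,u_r)$.
\end{lemma}
\begin{proof}
We may assume that $r\ge1$.
Fix a tuple.
For $v\in V$, define $c(v)\in\Q^r$ by $v\equiv\sum_ic(v)_iu_i\pmod{V_0}$.
A {\it frame of order $\rho$} consists of vectors $v_1,\ldots,v_\rho\in U\cap V$ and disjoint $\rho$-element sets $B_1,B_2\subseteq\{1,\ldots,r\}$ such that the matrix with rows $c(v_j)$ has nonsingular submatrices $M_1$ and $M_2$ in the columns $B_1$ and $B_2$.

Take a frame of the largest order $\rho\ge0$, and put $S=B_1\cup B_2$.
Let $V_1$ be spanned by $V_0$, the $v_j$, and the $u_i$ with $i\in S$, so that $\dim V_1\le a+3\rho$.
Given $v\in U\cap V$ and $l\in\{1,2\}$, subtract a combination of the $v_j$ from $v$ to obtain $v^{(l)}$ with $c(v^{(l)})$ vanishing on $B_l$.
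If $c(v^{(1)})$ is supported on $S$, then $v\in V_1$.
Otherwise it is nonzero at some $i_1\notin S$.
Then $c(v^{(2)})$ must vanish at every $i_2\notin S\cup\{i_1\}$, since otherwise we could enlarge the frame by adjoining $v$, $i_1$, and $i_2$.
Hence $v\in V_1+\Q u_{i_1}$.
So $U\cap V$ is covered by $r$ subspaces of dimension at most $a+3\rho+1$, and
\begin{equation}\label{eq:frame}
|U\cap V|\le k\,3^{a+3\rho+1}.
\end{equation}

Next we bound the mass of the tuples that have a frame of order $\rho\ge1$.
Choose $B_1$ and $B_2$, in at most $k^{2\rho}$ ways, and a set $J$ of $a+r$ coordinates onto which $V$ is to project bijectively, in at most $\binom Dk$ ways.
Fix the $u_i$ with $i\notin S$.
Prescribe the restrictions to $J$ of the $v_j$ and of the $u_i$ with $i\in S$, in at most $3^{3\rho k}$ ways.
Because the projection is bijective, these data determine each $c(v_j)$ and the component of each $v_j$ in $V_0$.
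The remaining vectors must therefore satisfy
\[
M_1(u_i)_{i\in B_1}+M_2(u_i)_{i\in B_2}+w\in U^\rho,
\]
where $M_1$, $M_2$, and $w$ are now fixed.
Let $\nu_l$ be the image of $\mu^{\otimes\rho}$ under $M_l$.
As $M_l$ is linear and injective, $\norm2{\nu_l*\nu_l}=\norm2{\mu*\mu}^\rho$.
By the Cauchy--Schwarz inequality and \eqref{eq:cs}, the last displayed condition has mass at most $|U|^{\rho/2}\norm2{\nu_1*\nu_2}\le\Delta^{\rho/2}$.

Together with \eqref{eq:frame}, this bounds the sum in the lemma by
\[
(3^{a+1}k)^r\Big(1+\sum_{\rho\ge1}\binom Dk\big(k^2\,3^{6k}\sqrt\Delta\big)^\rho\Big),
\]
and \eqref{eq:diffuse} finishes the proof.
\end{proof}

\section{Moments of sums with random delays}\label{sec:moment}

A {\it random delay of range $H$} is the sum of two independent variables, each uniform on $\{0,\ldots,H-1\}$.
It takes no value with probability greater than $1/H$.
In this section $h$ is a vector of $D$ independent random delays of range $H$, and $X\colon\Z\to\R$ is finitely supported.
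We estimate the mixed moments of the samples $X(h\cdot u)$, and then sum these estimates.

\subsection{Mixed moments}

We use the matroid union theorem \cite[Chapter 42]{Schrijver} in the following form.
Given vectors $u_1,\ldots,u_k$, the largest value of $|J_1\cup J_2|$, where $J_1$ and $J_2$ each index a linearly independent subfamily, equals
\[
\min_{S\subseteq\{1,\ldots,k\}}\big(k-|S|+2\rank(u_i:i\in S)\big).
\]

\begin{lemma}\label{lem:mixed}
For any $u_1,\ldots,u_k\in\Z^D$, there is a partition of $\{1,\ldots,k\}$ into possibly empty sets $Q_1,Q_2,T,R$ such that $Q_1\cup T$ and $Q_2\cup T$ each index a basis of $\Span(u_1,\ldots,u_k)$, and
\[
\Big|\E\prod_{i=1}^kX(h\cdot u_i)\Big|\le\Big(\frac{\norm2X^2}H\Big)^{|Q_1|}\Big(\frac{\norm\infty{\ft X}}H\Big)^{|T|}\norm\infty X^{|R|}.
\]
\end{lemma}
\begin{proof}
Take optimal $J_1$, $J_2$, and $S$ in the matroid union theorem, and enlarge $J_1$ and $J_2$ to bases.
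Equality holds throughout in
\[
|J_1\cup J_2|\le k-|S|+|J_1\cap S|+|J_2\cap S|\le k-|S|+2\rank(u_i:i\in S).
\]
So the sets $B_l=J_l\cap S$ are disjoint, each indexes a basis of $\Span(u_i:i\in S)$, and every index outside $S$ lies in $J_1\cup J_2$.
Put
\[
T=J_1\cap J_2,\quad Q_l=J_l\smallsetminus T,\quad I_l=Q_l\smallsetminus B_l,\quad R=S\smallsetminus(B_1\cup B_2).
\]
The complement of $S$ is the disjoint union of $I_1$, $I_2$, and $T$, and $|I_1|=|I_2|$.

The vector $y=(h\cdot u_i)_{i\in B_1}$ determines $h\cdot u_i$ for every $i\in S$, and is in turn determined by $(h\cdot u_i)_{i\in B_2}$.
So $\prod_{i\in S}X(h\cdot u_i)$ is a function $\Psi(y)$.
Summing over the attainable $y$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:psi}
\sum_y|\Psi(y)|\le\norm2X^{2|B_1|}\norm\infty X^{|R|}.
\end{equation}

Fix $y$, and let $1_y$ be the indicator of the event that this value occurs.
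By Fourier inversion, with one variable $\theta_i\in\R/\Z$ for each $i\in B_1\cup I_1\cup I_2\cup T$,
\begin{equation}\label{eq:inv}
\Big|\E\,1_y\prod_{i\notin S}X(h\cdot u_i)\Big|\le\int\Omega(\theta)\prod_{i\notin S}|\ft X(\theta_i)|\,d\theta,
\end{equation}
where $\Omega(\theta)=|\E\exp(2\pi\sqrt{-1}\sum_i\theta_i\,h\cdot u_i)|$.
We may remove the absolute value in $\Omega$ if we replace $h$ by a vector $h'$ whose coordinates are differences, rather than sums, of two uniform variables.
For $l=1,2$, the set $B_1\cup I_l\cup T$ indexes a basis.
Integrating $\Omega$ over the variables of this set, with the others fixed, gives at most
\[
\Pr(h'\cdot u_i=0\text{ for all }i\in B_1\cup I_l\cup T)\le H^{-|Q_1|-|T|},
\]
since the equations determine $|Q_1|+|T|$ coordinates of $h'$ from the rest.

In \eqref{eq:inv}, bound the factors indexed by $T$ by $\norm\infty{\ft X}$, and bound the product of the other factors by $\frac12\prod_{I_1}|\ft X(\theta_i)|^2+\frac12\prod_{I_2}|\ft X(\theta_i)|^2$.
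In each of the two terms, integrate first over the variables that occur only in $\Omega$.
By Parseval's identity, \eqref{eq:inv} is at most
\[
\norm2X^{2|I_1|}\norm\infty{\ft X}^{|T|}H^{-|Q_1|-|T|}.
\]
Multiplying this by \eqref{eq:psi} proves the lemma.
\end{proof}

\subsection{Moments of weighted sums}

Lemma \ref{lem:span} lets us add up these estimates without losing more than a constant in the leading term.

\begin{proposition}\label{prop:moment}
Let $A$ be a real function on $U\subseteq\{0,\pm1\}^D$, let $k$ be even, and let $\beta\ge\norm2A$ be a positive number such that $\mu=A^2/\beta^2$ is $k$-diffuse.
For $s\in\Z$, the sum $Y=\sum_uA(u)X(s-h\cdot u)$ satisfies
\[
(\E Y^k)^{1/k}\le8\max\Big\{\sqrt{\frac{3k}H}\,\beta\norm2X,\ \frac{3^k\norm1A\norm\infty{\ft X}}H,\ 3^k\norm\infty A\norm\infty X\Big\}.
\]
\end{proposition}
\begin{proof}
Expand $Y^k$ as a sum over $(u_1,\ldots,u_k)\in U^k$, and apply Lemma \ref{lem:mixed} to the function $j\mapsto X(s-j)$.
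Group the tuples according to the resulting partition, for which there are at most $4^k$ possibilities.
Fix a partition, and let $r=|Q_1|=|Q_2|$.
Then
\[
\prod_{i=1}^k|A(u_i)|\le\beta^{2r}\norm\infty A^{|R|}\prod_{i\in T}|A(u_i)|\cdot\frac12\sum_{l=1}^2\prod_{i\in Q_l}\mu(u_i).
\]
Once the vectors indexed by $Q_l\cup T$ are chosen, all the others lie in their span $V$, so they can be chosen in at most $|U\cap V|^r3^{k|R|}$ ways.
Apply Lemma \ref{lem:span} with $V_0=\Span(u_i:i\in T)$, and then sum over the vectors indexed by $T$.
The sum of $\prod_i|A(u_i)|$ over our group of tuples is at most
\[
2\,(3k\beta^2)^r\,(3^k\norm1A)^{|T|}\,(3^k\norm\infty A)^{|R|}.
\]
Multiply by the bound of Lemma \ref{lem:mixed}.
Since $2r+|T|+|R|=k$, we find that $\E Y^k$ is at most $2\cdot4^k$ times the $k$th power of the stated maximum.
\end{proof}

The weights that arise from extensions of depth $n$ have a special form.
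With $W=2^n$, call a function $A\colon\{0,\pm1\}^D\to\Z$ an {\it $n$-kernel} if $D\in\{2n,4n\}$ and
\[
\norm1A\le W,\qquad\norm2A^2\le32W,\qquad\norm\infty A\le2W^{1/4}.
\]

\begin{corollary}\label{cor:kernel}
There is an absolute constant $\kappa>0$ with the following property.
Let $n$ be sufficiently large, $W=2^n$, and $k=2\lfloor\kappa n\rfloor$.
If $A$ is an $n$-kernel, then $Y=\sum_uA(u)X(s-h\cdot u)$ satisfies
\[
(\E Y^k)^{1/k}\ll\sqrt{\frac{nW}H}\,\norm2X+W^{0.001}\Big(\frac WH\norm\infty{\ft X}+W^{1/4}\norm\infty X\Big).
\]
\end{corollary}
\begin{proof}
The nonzero values of $|A|$ lie in $[1,2W^{1/4}]$.
So the support of $A$ splits into $O(1)$ sets $U$, on each of which $\lambda\le|A|<\lambda W^{1/400}$ for some $\lambda$.
By Minkowski's inequality it suffices to treat the restriction of $A$ to one such set.

Take $\beta^2=32W$, and let $M$ be the maximum of $\mu=A^2/\beta^2$ on $U$.
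Then $M\le W^{-1/2}$.
Also $M|U|\le W^{1/200}$, because $|U|\le\beta^2/\lambda^2$.
By Lemma \ref{lem:energy},
\[
\Delta\le M^4|U|^{79/20}=(M|U|)^{79/20}M^{1/20}\le W^{1/50-1/40}=W^{-1/200}.
\]
If $\kappa$ is small enough, then for all large $n$ we have both \eqref{eq:diffuse} and $3^k\le W^{0.001}$.
Now apply Proposition \ref{prop:moment}.
\end{proof}

\section{Greatest undesirable correlation of codebooks from quartets}\label{sec:guc}

In this section we prove Theorem \ref{thm:ternary}.
We first express the correlations of an extension by means of kernels, and then choose the delays.

\subsection{Correlation of extensions}

We begin by checking that extension preserves complementarity.

\begin{lemma}\label{lem:ext}
Let $W=2^n$.
On the unit circle, the linear map $(f_{ab})\mapsto(f'_{ab})$ in \eqref{eq:ext} is $\sqrt W$ times a unitary map.
If $(f_{ab})$ is a quartet of weight $q$ supported on $[0,L)$, and $P\ge L+\norm1h$, then its extension is a quartet of weight $qW$ supported on $[0,PW)$.
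\end{lemma}
\begin{proof}
The map is the composition, for $t=1,\ldots,n$, of the steps
\[
f^{(t)}_{bc}=f^{(t-1)}_{0b}+(-1)^cz^{P2^{\pi(t)}+h_{2t-1}+bh_{2t}}f^{(t-1)}_{1b},
\]
each of which is $\sqrt2$ times a unitary map.
The term of \eqref{eq:ext} indexed by $x$ is supported on $[P\val(x),P\val(x)+P)$, and these $W$ intervals are disjoint.
\end{proof}

Let $F$ be a union of quartets of weight $q$.
For $f,g\in F$, let $X_{f,g}$ be $\AC_{f,g}$, except that $X_{f,f}(0)=0$.
Thus $\GUC(F)=\max_{f,g}\norm\infty{X_{f,g}}$.
Since $|f(z)|^2\le4q$ on the unit circle, we also have
\begin{equation}\label{eq:flat}
\norm\infty{\ft{X_{f,g}}}\le4q.
\end{equation}

\begin{lemma}\label{lem:kernel}
Extend all quartets of $F$ with the same depth $n$ and spacing $P$, each with its own delays.
Let $f'$ and $g'$ be members of the new codebook.
Let $h$ be their delay vector if they lie in the same quartet, and the concatenation of their delay vectors otherwise.
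Then
\begin{equation}\label{eq:kernel}
X_{f',g'}(s)=\sum_{f,g}\ \sum_{|v|<2^n}\ \sum_uA_{f,g,v}(u)\,X_{f,g}(s-Pv-h\cdot u),
\end{equation}
where $f$ and $g$ run over the quartets from which $f'$ and $g'$ arise, and each $A_{f,g,v}$ is an $n$-kernel that does not depend on the delays.
If all delays are at most $2H$, then $|h\cdot u|\le4nH$ on the support of each kernel.
\end{lemma}
\begin{proof}
Put $W=2^n$.
By Lemma \ref{lem:ext}, extension carries the part $qI$ of the matrix $(f(z)g(z^{-1}))_{f,g\in F}$ to $qWI$.
Subtracting this part, we obtain
\[
X_{f',g'}(s)=\sum_{x,y}\sgn(x)\sgn(y)\,X_{f,g}(s-Pv-h\cdot u).
\]
Here the last two bits of $x$ and $y$ are fixed by $f'$ and $g'$, their first two bits select $f$ and $g$, and $v=\val(x)-\val(y)$.
The vector $u$ is $\varphi(x)-\varphi(y)$ for a single quartet, and $(\varphi(x),-\varphi(y))$ for two different quartets.
The bound on $h\cdot u$ is immediate.

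When $f'=g'$, the terms with $x=y$ sum to $2^{n-2}\sum_fX_{f,f}(s)$, with $f$ running over a quartet.
This is zero, so we discard these terms.
Let $A(u)=A_{f,g,v}(u)$ be the sum of $\sgn(x)\sgn(y)$ over the remaining pairs with the given $f$, $g$, $v$, and $u$.
At most $W$ pairs have a given $v$, so $\norm1A\le W$.
For different quartets, $u$ determines the pair, so $|A(u)|\le1$ and we are done.
From now on there is a single quartet, and $x\ne y$.

The bits in positions $1$, $2$, $n+1$, and $n+2$ are fixed.
So $u$ determines the nonzero word $d$ with $d_t=|x_t-y_t|$ for $1\le t\le n+2$, and it determines $x_t$ and $y_t$ wherever $d_t=1$.
If $3\le t\le n$, $d_t=0$, and $d_{t'}=1$ for a neighbor $t'=t\pm1$, then $u$ also determines $x_t=y_t$, because it has the coordinate
\[
x_tx_{t'}-y_ty_{t'}=x_t(x_{t'}-y_{t'}).
\]
The only undetermined bits are therefore those with $3\le t\le n$ and $d_{t-1}=d_t=d_{t+1}=0$.
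Flipping such a bit in both $x$ and $y$ preserves $u$ and $v$, and multiplies $\sgn(x)\sgn(y)$ by $(-1)^{d_{t-2}+d_{t+2}}$.

If $d$ contains $0000$, then it contains $10000$ or $00001$.
Flipping the middle bit of this subword shows that $A(u)=0$.
Otherwise, let $j(d)$ be the number of occurrences of $000$ in $d$, so that $j(d)\le(n+3)/4$.
At most $2^{j(d)}$ pairs contribute to $A(u)$.
This proves that $\norm\infty A\le2W^{1/4}$, and also that
\begin{equation}\label{eq:square}
\norm2A^2\le\sum_{x,y}2^{j(d)},
\end{equation}
where the sum is over our pairs with $\val(x)-\val(y)=v$ for which $d$ avoids $0000$.

To estimate \eqref{eq:square}, let $G_4$ be $0$ if $d_1d_2d_3d_4=0000$ and $1$ otherwise.
For $5\le t\le n$, let
\[
G_t=\begin{cases}2d_tG_{t-1}&\text{if $d_{t-3}=d_{t-2}=d_{t-1}=0$,}\\ G_{t-1}&\text{otherwise.}\end{cases}
\]
If $d$ avoids $0000$, then $G_n$ has a factor $2$ for every occurrence of $000$, except at most one at each end of $d$.
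Hence $2^{j(d)}\le4G_n$.

Now $\val(x)$ is obtained by adding $v$ to $\val(y)$ in binary, modulo $W$.
Let $v_t$ be the digit of $v$ modulo $W$ in place $\pi(t)$, and let $c_t$ be the carry entering that place.
Then $c_1=0$, and by the definition of $\pi$,
\begin{equation}\label{eq:carry}
d_t\equiv v_t+c_t\pmod2,\qquad c_{t+4}=\operatorname{majority}(y_t,v_t,c_t).
\end{equation}
Fix one of the eight values of $(c_2,c_3,c_4)$, choose $y_1,\ldots,y_n$ uniformly and independently, and define $d_1,\ldots,d_n$ by \eqref{eq:carry}.
Every pair in \eqref{eq:square} corresponds to its own outcome of one of these eight experiments.

For $t\ge5$, the bits $d_1,\ldots,d_{t-1}$ depend only on $y_1,\ldots,y_{t-5}$.
Suppose that $G_{t-1}\ne0$ and $d_{t-3}=d_{t-2}=d_{t-1}=0$.
Then $d_{t-4}=1$, so $v_{t-4}\ne c_{t-4}$, and hence $c_t=y_{t-4}$.
In this case $d_t$ is uniform given $y_1,\ldots,y_{t-5}$.
It follows that $\E G_t=\E G_{t-1}$, and so $\E G_n\le1$.
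Therefore \eqref{eq:square} is at most $8\cdot4\cdot W$.
\end{proof}

\subsection{Random delays regulate growth of $\GUC$}

We now make two extensions in succession.
The first lengthens the sequences, so that the large delays of the second waste little space.

\begin{proposition}\label{prop:round}
Let $m$ be sufficiently large, let $m'$ be an integer with $0\le m'-1.99m\le2$, and put $q=2^m$ and $q'=2^{m'}$.
Let $F$ be a union of quartets of weight $q$ with $N\le q^{1/40}$ members, supported on $[0,L)$, where $L\le2q$ is an integer.
Then there is a union $F'$ of quartets of weight $q'$ with $N$ members, supported on $[0,L')$ for an integer $L'$, such that
\[
\frac{L'}{q'}\le\frac Lq+O(mq^{-1/10})\qquad\text{and}\qquad\GUC(F')\ll m\sqrt{q'}+q^{0.324}\GUC(F).
\]
\end{proposition}
\begin{proof}
Put $\Gamma=\GUC(F)$, $n_1=\lfloor m/10\rfloor$, $n_2=m'-m-n_1$, and $W_i=2^{n_i}$.
Thus $W_1\asymp q^{0.1}$, $W_2\asymp q^{0.89}$, and $q'=qW_1W_2$.

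First extend each quartet with depth $n_1$, with independent random delays of range $H_1=W_1^5$, and with spacing $P_1=L+4n_1H_1$.
By Lemma \ref{lem:kernel}, each new function $X_{f',g'}$ is a sum of translates $Z(s-P_1v)$, sixteen for each $v$, of {\it pieces}
\[
Z(s)=\sum_uA(u)X(s-h\cdot u).
\]
Here $A$ is an $n_1$-kernel and $X$ is one of the old functions $X_{f,g}$.
Each piece is supported on $(-P_1,P_1)$, and by \eqref{eq:flat} it satisfies
\begin{equation}\label{eq:piece}
\norm\infty{\ft Z}\le4qW_1,\qquad\norm\infty Z\le W_1\Gamma.
\end{equation}
Moreover,
\[
\norm2Z^2=\sum_{u,u'}A(u)A(u')\AC_{X,X}\big(h\cdot(u-u')\big),
\]
and $\norm2{\AC_{X,X}}\le16q^2$ by \eqref{eq:flat}.
The terms with $u=u'$ contribute $O(q^2W_1)$.
If $u\ne u'$, then $h\cdot(u-u')$ takes no value with probability above $1/H_1$, so $\E|\AC_{X,X}(h\cdot(u-u'))|\le16q^2H_1^{-1/2}$.
There are at most $32N^2W_1$ pieces.
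The absolute values of the terms with $u\ne u'$, added over all pieces, therefore have expected total
\[
\ll N^2W_1\cdot W_1^2\cdot q^2H_1^{-1/2}=N^2W_1^{1/2}q^2\ll q^2W_1.
\]
We fix the first delays so that every piece satisfies
\begin{equation}\label{eq:piece2}
\norm2Z^2\ll q^2W_1.
\end{equation}

Now extend again, with depth $n_2$, with independent random delays of range $q$, and with spacing $P_2=P_1W_1+4n_2q$.
By Lemma \ref{lem:ext}, the result $F'$ is a union of quartets of weight $q'$ supported on $[0,L')$, where $L'=P_2W_2$.
As required,
\[
\frac{L'}{q'}=\frac Lq+\frac{4n_1H_1}q+\frac{4n_2}{W_1}=\frac Lq+O(mq^{-1/10}).
\]

Apply \eqref{eq:kernel} to an undesirable correlation of $F'$ at shift $s$.
Whatever the new delays are, only those $v$ with $|s-P_2v|<P_2$ contribute.
So the correlation is a sum of at most $32$ expressions
\[
Y=\sum_uA(u)X'(s'-h\cdot u),
\]
where $A$ is an $n_2$-kernel and $X'$ is one of the fixed functions produced by the first extension.
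Only the values of $X'$ within distance $4n_2q$ of $s'$ matter.
We may therefore replace $X'$ by the sum $\widetilde X$ of those translated pieces whose intervals $(P_1v-P_1,P_1v+P_1)$ meet this range.
Since $P_1\ge L\ge q$, there are $O(m)$ such pieces, and at most $32$ of them are nonzero at any point.
By \eqref{eq:piece} and \eqref{eq:piece2},
\[
\norm2{\widetilde X}^2\ll mq^2W_1,\qquad\norm\infty{\ft{\widetilde X}}\ll mqW_1,\qquad\norm\infty{\widetilde X}\ll W_1\Gamma.
\]
Corollary \ref{cor:kernel}, with $H=q$ and $k=2\lfloor\kappa n_2\rfloor$, gives
\begin{align*}
(\E Y^k)^{1/k}&\ll m\sqrt{qW_1W_2}+q^{0.001}\big(mW_1W_2+W_2^{1/4}W_1\Gamma\big)\\
&\ll m\sqrt{q'}+mq^{0.991}+q^{0.324}\Gamma.
\end{align*}
The middle term is absorbed by the first, because $\sqrt{q'}\ge q^{0.995}$.
At most $2N^2L'\le q^3$ undesirable correlations can be nonzero, so
\[
\big(\E\GUC(F')^k\big)^{1/k}\ll q^{3/k}\big(m\sqrt{q'}+q^{0.324}\Gamma\big).
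\]
Since $k\gg m$, we have $q^{3/k}\ll1$, and some choice of the second delays has the desired property.
\end{proof}

Two applications suffice, even if we start with the worst possible peak correlation.

\begin{proof}[Proof of Theorem \ref{thm:ternary}]
Put $m_1=\lfloor m/1.99\rfloor$, $m_0=\lfloor m_1/1.99\rfloor$, and $q_i=2^{m_i}$.
Then $q_0\asymp2^{m/3.9601}$, so $N\le q_0^{1/40}$ for large $m$.
Extending $(1,1,1,1)$ with depth $m_0$, spacing $1$, and zero delays gives a binary quartet of length $q_0$.
Let $F_0$ consist of $N/4$ copies of it, so that $\GUC(F_0)\le q_0$.

Proposition \ref{prop:round} gives a codebook $F_1$ of weight $q_1$ with
\[
\GUC(F_1)\ll m\sqrt{q_1}+q_0^{1.324}\ll q_1^{2/3},
\]
since $1.324/1.99<2/3$.
A second application gives a codebook $F$ of weight $2^m$ with
\[
\GUC(F)\ll m2^{m/2}+q_1^{0.324+2/3}\ll m2^{m/2},
\]
since $0.324+2/3<0.995$.
It is supported on $[0,L)$, where
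\[
L/2^m\le1+O(mq_0^{-1/10})\le1+2^{-m/40}
\]
for large $m$.
Thus $L\le\ell_m$.
As a union of quartets, $F$ is complementary.
\end{proof}

\section{Demerit factor of binary codebooks}\label{sec:binary}

We now prove the two theorems on binary codebooks.
The first comes from filling in the zeros of the codebooks just constructed, and the second from a separate recursion.

\subsection{Filling in the zeros}

Random signs disturb both measures only slightly.

\begin{lemma}\label{lem:fill}
Let $F$ be a complementary codebook of $N\le\ell$ ternary sequences of weight $\ell-w$, supported on $[0,\ell)$, where $1\le w<\ell$.
The zeros in $[0,\ell)$ can be replaced by signs so that the resulting binary codebook $\widetilde F$ satisfies
\[
\GUC(\widetilde F)\le\GUC(F)+O(\sqrt{w\log\ell})\qquad\text{and}\qquad\CDF(\widetilde F)\le1+\frac{36w}{N\ell}.
\]
\end{lemma}
\begin{proof}
Choose all the signs uniformly and independently, and write $\widetilde f=f+\xi_f$.
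Then
\[
\AC_{\widetilde f,\widetilde g}(s)-\AC_{f,g}(s)=\AC_{\xi_f,g}(s)+\AC_{f,\xi_g}(s)+\AC_{\xi_f,\xi_g}(s).
\]
Unless $f=g$ and $s=0$, each term on the right is a sum of at most $w$ independent uniform signs.
For the last term with $f=g$, this holds because the pairs $\{j,j+s\}$ are the edges of a forest.
By Hoeffding's inequality, all $O(N^2\ell)$ of these sums are $O(\sqrt{w\log\ell})$ with probability at least $3/4$.

For $s\ne0$, complementarity of $F$ shows that $\sum_f\AC_{\widetilde f,\widetilde f}(s)$ is a sum of $N$ independent variables, each of mean zero and variance at most $9w$.
By \eqref{eq:cdf},
\[
\E\big(\CDF(\widetilde F)-1\big)\le\frac{2\ell\cdot9Nw}{N^2\ell^2}=\frac{18w}{N\ell}.
\]
By Markov's inequality, the second conclusion holds with probability at least $1/2$.
So some choice of signs gives both conclusions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:binary}]
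Apply Lemma \ref{lem:fill} to the codebook of Theorem \ref{thm:ternary}.
Here $w=\lceil2^{39m/40}\rceil$, which is at most $\ell^{39/40}$ for large $m$.
\end{proof}

\subsection{Complementary binary codebooks}

We need two standard facts.
The first is the bound on Kloosterman sums \cite[Theorem 5.45]{LN}.
If $N=2^K$, $\Tr$ is the trace from $\F_N$ to $\F_2$, and we set $0^{-1}=0$, it gives
\begin{equation}\label{eq:kl}
\Big|\sum_{w\in\F_N}(-1)^{\Tr(\alpha w+\beta w^{-1})}\Big|\le2\sqrt N+1\le3\sqrt N\qquad(\alpha,\beta\ne0).
\end{equation}
The same sum vanishes if exactly one of $\alpha$ and $\beta$ is zero.
The second fact is Bonami's inequality \cite{Bonami}: a polynomial $Y$ of degree at most $m$ in independent uniform signs satisfies $(\E|Y|^k)^{1/k}\le(k-1)^{m/2}(\E Y^2)^{1/2}$ for $k\ge2$.

\begin{proof}[Proof of Theorem \ref{thm:exact}]
Label the elements of $\F_N$ by the digits $0,\ldots,N-1$ in any way.
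Using these labels, $\chi(x,y)=(-1)^{\Tr(x^{-1}y)}$ is a Hadamard matrix indexed by digits.
Let $\xi_t(x)$ be independent uniform signs, for $1\le t\le m$ and each digit $x$.
For each digit $i$, put $x_{m+1}=i$ and define
\[
f_i(z)=\sum_{x_1,\ldots,x_m}\ \prod_{t=1}^m\chi(x_{t+1},x_t)\,\xi_t(x_t)\,z^{x_tN^{t-1}}.
\]
These are binary sequences of length $\ell$.
On the unit circle, the vector $(f_i)$ is obtained from $(1,\ldots,1)$ by $m$ maps, each $\sqrt N$ times a unitary map.
So $F=(f_i)$ is complementary.

We have $\AC_{f_i,f_j}(s)=\sum_uY_u$, where $u$ runs over the integer vectors with $|u_t|<N$ and $\sum_tu_tN^{t-1}=s$, and $Y_u$ collects the pairs of digit strings with $x_t-y_t=u_t$ for $1\le t\le m$.
There are at most $2^m$ such vectors, since each $u_t$ is determined modulo $N$ by its predecessors.

Fix $u$, and suppose that $i\ne j$ or $s\ne0$.
With $x_{m+1}=i$, $y_{m+1}=j$, and $x_0=y_0=0$, call an index $t\in\{0,\ldots,m+1\}$ {\it quiet} if $x_t=y_t$.
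This depends only on $i$, $j$, and $u$, and not every index is quiet.
If $1\le t\le m$ is quiet, the sum over the common digit $x_t=y_t$ is the sum in \eqref{eq:kl}, with $\alpha=x_{t+1}^{-1}+y_{t+1}^{-1}$ and $\beta=x_{t-1}+y_{t-1}$ computed in $\F_N$.
So $Y_u=0$ if such a $t$ has exactly one quiet neighbor.
Some $t$ of this kind exists whenever two consecutive indices are quiet.
In particular, the $f_i$ are pairwise orthogonal.

If no two consecutive indices are quiet, we sum over the quiet digits first, and each gives a factor of magnitude at most $3\sqrt N$.
What remains is a multilinear form in the signs $\xi_t(y_t+u_t)\xi_t(y_t)$, with one such factor for each other index $t\in\{1,\ldots,m\}$.
These signs are independent, as in the proof of Lemma \ref{lem:fill}.
Hence $\E Y_u^2\le(9N)^m$.

Take $k=2K$.
By the inequalities of Bonami and Minkowski, each undesirable correlation has $L^k$ norm at most $2^m(2K)^{m/2}3^m\sqrt\ell$.
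At most $2N^{m+2}$ of them can be nonzero, and $(2N^{m+2})^{1/k}\le2^{(m+3)/2}$.
So for some choice of signs,
\[
\GUC(F)\le2^{3/2}(12\sqrt K)^m\sqrt\ell\le3\,\ell^{1/2+\epsilon_K}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bonami}
A.~Bonami, \emph{\'Etude des coefficients de Fourier des fonctions de $L^p(G)$}, Ann. Inst. Fourier \textbf{20} (1970), 335--402.

\bibitem{Budisin}
S.~Z. Budi\v{s}in, \emph{A radix-$M$ construction for complementary sets}, arXiv:1808.10400.

\bibitem{CKKO}
J.~M. Castello, D.~J. Katz, J.~M. King, and A.~Olavarrieta, \emph{Sets of low correlation sequences from cyclotomy}, arXiv:2112.14719.

\bibitem{DJ}
J.~A. Davis and J.~Jedwab, \emph{Peak-to-mean power control in OFDM, Golay complementary sequences, and Reed--Muller codes}, IEEE Trans. Inform. Theory \textbf{45} (1999), 2397--2417.

\bibitem{DGIM}
J.~de Dios Pont, R.~Greenfeld, P.~Ivanisvili, and J.~Madrid, \emph{Additive energies on discrete cubes}, Discrete Anal. (2023).

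\bibitem{Golay}
M.~J.~E. Golay, \emph{Complementary series}, IRE Trans. Inform. Theory \textbf{7} (1961), 82--87.

\bibitem{Halasz}
G.~Hal\'asz, \emph{Estimates for the concentration function of combinatorial number theory and probability}, Period. Math. Hungar. \textbf{8} (1977), 197--211.

\bibitem{JKS}
J.~Jedwab, D.~J. Katz, and K.-U. Schmidt, \emph{Littlewood polynomials with small $L^4$ norm}, Adv. Math. \textbf{241} (2013), 127--136.

\bibitem{KT}
D.~Kane and T.~Tao, \emph{A bound on partitioning clusters}, Electron. J. Combin. \textbf{24} (2017), Paper 2.31.

\bibitem{Kasugai}
Y.~Kasugai, \emph{A square-root bound for the peak sidelobe level of binary sequences}, arXiv:2612.28471.

\bibitem{KL}
D.~J. Katz and C.~M. van der Linden, \emph{Peak sidelobe level and peak crosscorrelation of Golay--Rudin--Shapiro sequences}, arXiv:2108.07318.

\bibitem{LN}
R.~Lidl and H.~Niederreiter, \emph{Finite Fields}, 2nd ed., Cambridge University Press, 1997.

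\bibitem{Odlyzko}
A.~M. Odlyzko, \emph{On subspaces spanned by random selections of $\pm1$ vectors}, J. Combin. Theory Ser. A \textbf{47} (1988), 124--133.

\bibitem{OpenAI}
OpenAI, \emph{Asymptotically minimal maxima of real Littlewood polynomials}, preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem{Schrijver}
A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{Shao}
X.~Shao, \emph{Additive energies of subsets of discrete cubes}, arXiv:2407.06944.

\bibitem{TL}
C.-C. Tseng and C.~L. Liu, \emph{Complementary sets of sequences}, IEEE Trans. Inform. Theory \textbf{18} (1972), 644--652.

\end{thebibliography}

\end{document}
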